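\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{xspace}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}[section]

\newcommand{\tf}[3]{\ensuremath{#1\mid#2\mid#3}}
\newcommand{\dl}{\textsc{Deadlines}\xspace}
\newcommand{\op}[1]{\mathsf{#1}}
\newcommand{\pn}{p_{\#}}
\newcommand{\dn}{d_{\#}}
\newcommand{\wn}{w_{\#}}

\title{Meeting Due Dates on Parallel Machines is NP-hard\\ for Two Processing Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study scheduling on identical machines when the number $\pn$ of different processing times is small. Makespan minimization was recently shown to be fixed-parameter tractable in $\pn$. We prove that due dates alone, or release dates alone, destroy this tractability: \tf{P}{}{L_{\max}}, \tf{P}{}{\sum U_j}, \tf{P}{}{\sum T_j}, \tf{P}{r_j}{C_{\max}}, and \tf{P}{r_j}{\sum C_j} are strongly NP-hard even if every job has length $p$ or $p+1$. With parameter $\pn$, deciding whether all due dates can be met is W[1]-hard on two machines and XNLP-complete on eight. On $m$ machines, the optimal exponent of the running time is $\Theta(m\cdot\pn)$ under the Exponential Time Hypothesis (ETH). In contrast, \tf{P}{\mathrm{pmtn}}{\sum U_j} is fixed-parameter tractable in $\pn$, which answers a question of Mnich and van Bevern.
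\end{abstract}

\section{Introduction}

An instance of the problems in this paper consists of $m$ identical machines and $n$ jobs. Job $x$ has a positive integer \emph{processing time} $p(x)$, and a non-negative integer \emph{due date} $d(x)$ and \emph{weight} $w(x)$. A \emph{schedule} runs each job on one machine without interruption, and a machine handles one job at a time. A job is \emph{early} if it completes by its due date, and \emph{tardy} if it does not. Minimizing the weight of the tardy jobs is the \tf{P}{}{\sum w_jU_j} problem. Most of our results concern its simplest case, which we call \dl: \emph{Is there a schedule in which every job is early?}

\dl asks whether the maximum lateness $L_{\max}$ can be made non-positive. Equivalently, it asks whether the number of tardy jobs $\sum U_j$, or the total tardiness $\sum T_j$, can be made zero. Reversing time turns it into makespan minimization with release dates, \tf{P}{r_j}{C_{\max}}. With a common due date it is \textsc{Bin Packing}, the decision version of \tf{P}{}{C_{\max}}, so it is strongly NP-hard. That hardness, however, needs many different job lengths.

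\subsection{Scheduling with few processing times}

Let $\pn$, $\dn$, and $\wn$ be the numbers of different processing times, due dates, and weights in the input. For one machine, the role of $\pn$ was determined by Hermelin, Karhi, Pinedo, and Shabtay, and by Heeger and Hermelin. The latter paper is our starting point.

\begin{theorem}[\cite{HKPS,HH}]
\label{thm:single}
\tf{1}{}{\sum w_jU_j} is polynomial-time solvable for every fixed $\pn$, and fixed-parameter tractable in $\pn+\wn$ and in $\pn+\dn$. It is W[1]-hard in $\pn$.
\end{theorem}

For parallel machines, a long line of work deals with the makespan. Leung~\cite{Leung} gave a polynomial-time algorithm for fixed $\pn$. When job multiplicities are written in binary, polynomial time was achieved by McCormick, Smallwood, and Spieksma~\cite{MSS} for $\pn=2$, and by Goemans and Rothvoss~\cite{GR} for every fixed $\pn$. Heeger and Hermelin singled out the fixed-parameter tractability of this problem as a leading open question. Koana and Kumabe have since settled it.

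\begin{theorem}[\cite{KK}]
\label{thm:makespan}
\tf{P}{}{C_{\max}} is fixed-parameter tractable in $\pn$, even with binary multiplicities.
\end{theorem}

So a constant number of processing times is easy to handle with many due dates on one machine, and with one due date on many machines. The closest hardness results we know of use an additional feature. If jobs have \emph{both} release dates and due dates, then two lengths make feasibility NP-hard, by Simons and Warmuth~\cite{SW} and by Elffers and de Weerdt~\cite{EW}. In that setting, one length suffices for the objective $\sum U_j$~\cite{HM}. If machines have different speeds and multiplicities are binary, then the makespan is NP-hard with six lengths~\cite{KZ}. This leaves the common generalization of the two easy cases:
\begin{quote}
``Can due dates be met on identical machines in polynomial time when $\pn$ is a constant?''
\end{quote}

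\subsection{Our contribution}

Unless P${}={}$NP, the answer is no, already for two lengths that are nearly equal.

\begin{theorem}
\label{thm:main}
\dl is strongly NP-complete even if all processing times are in $\{p,p+1\}$, where $p$ is part of the input. Under the same restriction, \tf{P}{}{L_{\max}}, \tf{P}{}{\sum U_j}, \tf{P}{}{\sum T_j}, \tf{P}{r_j}{C_{\max}}, and \tf{P}{r_j}{\sum C_j} are strongly NP-hard.
\end{theorem}

Here $\sum C_j$ is the total completion time. List scheduling solves all five problems when $\pn=1$, so the number two is optimal. Since \tf{P}{}{\sum C_j} is solved by running shortest jobs first, Theorems~\ref{thm:makespan} and~\ref{thm:main} classify all the classical unweighted objectives.

\begin{corollary}
Consider the ten problems \tf{P}{}{\gamma} and \tf{P}{r_j}{\gamma}, where $\gamma$ is one of $C_{\max}$, $L_{\max}$, $\sum C_j$, $\sum U_j$, $\sum T_j$. Of these, \tf{P}{}{C_{\max}} and \tf{P}{}{\sum C_j} are fixed-parameter tractable in $\pn$. The other eight are strongly NP-hard for $\pn=2$.
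\end{corollary}

If $m$ is small too, a simple dynamic program solves an instance $I$ of \tf{P}{}{\sum w_jU_j} in $|I|^{O(m\cdot\pn)}$ time (Lemma~\ref{lem:dp}). Neither parameter can be moved out of the exponent, and under ETH their product is necessary.

\begin{theorem}
\label{thm:param}
\dl and \tf{P}{}{\sum U_j} are
\begin{itemize}
\item[(a)] XNLP-complete in $m$ when $\pn\le 2$,
\item[(b)] XNLP-complete in $\pn$ for every fixed $m\ge 8$, and
\item[(c)] W[1]-hard in $\pn$ for every fixed $m\ge 2$.
\end{itemize}
\end{theorem}

\begin{theorem}
\label{thm:eth}
Assuming ETH, there is a constant $\delta>0$ such that the following holds for all fixed $m\ge 8$ and $k\ge 2$ with $mk\ge 1/\delta$. No algorithm solves \dl on $m$ machines with $\pn\le k$ in $O(|I|^{\delta mk})$ time.
\end{theorem}

XNLP-hardness implies W[$t$]-hardness for every $t$. For one machine, Heeger and Hermelin asked about membership in the W-hierarchy and about the logarithmic gap in their ETH bound. The two theorems above answer the parallel-machine versions of these questions. Part~(c) also shows that with a second machine, their W[1]-hardness needs no weights.\footnote{In particular, tractability in $\pn+\wn$ does not extend to a bounded number of machines unless FPT${}={}$W[1], contrary to a passing remark in~\cite{BHKS}.}

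We complement the lower bounds with two applications of known integer programming algorithms.

\begin{theorem}
\label{thm:fpt}
(a) \tf{P}{}{\sum w_jU_j} is fixed-parameter tractable in $\pn+\dn$. (b) The preemptive problem \tf{P}{\mathrm{pmtn}}{\sum w_jU_j} is fixed-parameter tractable in $\pn+\wn$.
\end{theorem}

With unit weights, part~(b) resolves one of the three preemptive problems of Mnich and van Bevern~\cite[Open Problem~9]{MvB}, which are also recalled in~\cite{HH}. Table~\ref{tab:picture} gives the resulting status of \tf{P}{}{\sum w_jU_j} for every set of parameters from $\{m,\pn,\dn,\wn\}$.

\begin{table}[h]
\centering
\begin{tabular}{l|l|l}
Parameter set & Complexity & Source\\
\hline
without $\pn$ & NP-hard for $m=2$, $\dn=\wn=1$ & \textsc{Partition}\\
with $\pn$ and $\dn$ & fixed-parameter tractable & Theorem~\ref{thm:fpt}\\
with $\pn$ and $m$, without $\dn$ & in XP, and XNLP-hard & Lemma~\ref{lem:dp}, Theorem~\ref{thm:param}\\
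with $\pn$, without $m$ or $\dn$ & NP-hard for $\pn=2$, $\wn=1$ & Theorem~\ref{thm:main}
\end{tabular}
\caption{The parameterized complexity of \tf{P}{}{\sum w_jU_j}.}
\label{tab:picture}
\end{table}

\subsection{Technical overview}

Two processing times cannot carry much information, so we store the information in the machines. When $p$ is large, due dates can force the schedule to proceed in rounds, with one job per machine in each round. The state of a machine is then a counter: the number of long jobs it has run. A due date becomes an upper bound on the counter of the machine that takes the job.

We first spread the counters far apart, which gives the machines a fixed order. A machine that is ahead of a reference schedule holds \emph{credit}, and two machines can trade credit by exchanging a long job for a short one. The key gadget is a \emph{gate}. It lets the first machine send one unit of credit to the last, but only if each machine in between holds a prescribed amount, and it leaves those amounts untouched. A gate therefore reads all the machines at once. Several gates in a row express a disjunction, and this is enough to simulate a nondeterministic program.

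With more than two processing times, a pair of machines can hold a stack of $\pn-1$ large digits. This is the source of the product $m\cdot\pn$ in Theorem~\ref{thm:eth}.

Some ingredients are borrowed. Storing a number together with its complement is a standard device for vector addition systems~\cite{Lipton}, and simulating a memory by stacks is classical. Packing values into the digits of processing times follows~\cite{HH}. Our separate reduction for two machines also uses the idea from~\cite{HH} of counting lexicographically smaller and larger edges.

\subsection{Roadmap}

Section~\ref{sec:prelim} collects definitions. Section~\ref{sec:main} gives the main construction and proves Theorem~\ref{thm:main}. Theorems~\ref{thm:param}, \ref{thm:eth}, and~\ref{thm:fpt} are proved in Sections~\ref{sec:param}, \ref{sec:eth}, and~\ref{sec:fpt}, respectively.

\section{Preliminaries}
\label{sec:prelim}

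\subsection{Parameterized complexity primer}

A problem with parameter $k$ is \emph{fixed-parameter tractable} if it can be solved in $f(k)\cdot|I|^{O(1)}$ time for a computable $f$. It is in XP if it can be solved in $|I|^{f(k)}$ time. It is in XNLP if a nondeterministic algorithm solves it in $f(k)\cdot|I|^{O(1)}$ time and $f(k)\cdot\log|I|$ space. Hardness for parameterized classes refers to reductions that run in $f(k)\cdot|I|^{O(1)}$ time and bound the new parameter by a computable function of $k$. The class XNLP contains a W[$t$]-hard problem for every $t$~\cite{BGNS}.

We use ETH only through the following consequence~\cite{IPZ}: there is an $\varepsilon>0$ such that \textsc{3-Coloring} on $\nu$ vertices has no $O(2^{\varepsilon\nu})$ time algorithm.

\subsection{Cell programs}

The following model is the common source of our reductions.

\begin{definition}
A \emph{cell program} has $K$ cells with values in $\{0,\ldots,N-1\}$, where $N\ge2$. All cells are initially $0$. The program is a sequence of instructions of two kinds, each with an explicitly listed relation $\rho\subseteq\{0,\ldots,N-1\}^2$.
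\begin{itemize}
\item $\op{Write}(a,\rho)$ replaces the value $x$ of cell $a$ by any $x'$ with $(x,x')\in\rho$.
\item $\op{Check}(a,b,\rho)$ requires the pair of values of cells $a$ and $b$ to be in $\rho$. We allow $a=b$.
\end{itemize}
The program \emph{accepts} if some sequence of choices carries out all of its instructions.
\end{definition}

\textsc{3-Coloring} is the case $N=3$ with one cell per vertex: write arbitrary colors, then check every edge.

We also use the \emph{non-decreasing checking counter machines} of Bodlaender, Groenland, Nederlof, and Swennenhuis. Such a machine has $K$ counters with values in $\{0,\ldots,N-1\}$, initially $0$, where $N$ is given in unary. It also has a sequence of checks $(a,b,x,y)$. Before each check it may increase any of its counters. It rejects at the check if counter $a$ equals $x$ and counter $b$ equals $y$. This is a special case of a cell program.

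\begin{theorem}[\cite{BGNS}]
\label{thm:nnccm}
Deciding whether a non-decreasing checking counter machine can pass all of its checks is XNLP-complete in $K$.
\end{theorem}

\subsection{EDD schedules}

By Jackson's rule, each machine may be assumed to run its early jobs first, without idle time, in earliest due date (EDD) order. Hence a set of jobs can be early on one machine if and only if, for each due date $t$, its jobs that are due by $t$ have total length at most $t$.

\begin{lemma}
\label{lem:dp}
\tf{P}{}{\sum w_jU_j} can be solved in $(n+1)^{m\cdot\pn}\cdot|I|^{O(1)}$ time. \dl and \tf{P}{}{\sum U_j} are in XNLP with parameter $m+\pn$.
\end{lemma}

\begin{proof}
Scan the jobs in EDD order. Either declare the current job tardy, or append it to a machine on which it is early. The possible moves depend only on how many jobs of each length each machine has received. There are at most $(n+1)^{m\cdot\pn}$ such states, and dynamic programming gives the first claim. For the second, guess the moves, and store only the state and the number of tardy jobs. Finding the next job, and comparing a machine's load to a due date, take logarithmic space.
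\end{proof}

\section{Two Processing Times}
\label{sec:main}

In this section we simulate cell programs by schedules. The construction allows any number of processing times, so that we can reuse it later. Theorem~\ref{thm:main} needs only the case where all increments below are $0$ or $1$.

\subsection{Rounds and tickets}

\begin{definition}
A \emph{ticket game} has $m$ counters, initially $0$, and a sequence of rounds. Each round is a multiset of $m$ \emph{tickets} $(\theta,b)$, where the \emph{threshold} $\theta$ and the \emph{increment} $b$ are non-negative integers. In each round the tickets are handed out, one to each counter. A counter may take $(\theta,b)$ only if its current value is at most $\theta$, and it then grows by $b$. The game is \emph{winnable} if all rounds can be played.
\end{definition}

\begin{lemma}
\label{lem:game}
Winnability of a ticket game with $m$ counters reduces in polynomial time to \dl on $m$ machines, and also to \tf{P}{r_j}{\sum C_j} on $m$ machines. The processing times are $p+b$ in the first case and $p-b$ in the second, where $b$ ranges over the increments. All numbers are polynomially bounded in $m$, the number of rounds, and the largest increment.
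\end{lemma}

\begin{proof}
Let $R$ be the number of rounds, and let $B$ be $R$ times the largest increment. No counter ever exceeds $B$, so we may assume that all thresholds are at most $B$. Set $p=3mRB+1$.

For \dl, a ticket $(\theta,b)$ of round $r$ becomes a job with processing time $p+b$ and due date $rp+\theta+b$. This due date is less than $(r+1)p$, so if the job is early, it is among the first $r$ jobs of its machine. Suppose all jobs are early. By induction on $r$, the $m$ jobs of round $r$ occupy position $r$ on the $m$ machines. We may assume there is no idle time. The job of $(\theta,b)$ then completes at time $rp+c+b$, where $c$ is the sum of the earlier increments on its machine. It is early exactly when $c\le\theta$. Thus schedules without tardy jobs correspond to winning plays.

For \tf{P}{r_j}{\sum C_j}, the ticket becomes a job with processing time $p-b$ and release date $\max\{0,(r-1)p-\theta\}$. Let $B_r$ be the sum of all increments in rounds $1,\ldots,r$. The target value is
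$$
Z=\sum_{r=1}^R(mrp-B_r).
$$
A winning play gives a schedule without idle time, in which a machine whose counter is $c$ starts its job of round $r$ at time $(r-1)p-c$. This schedule respects the release dates and has value $Z$.

Conversely, take a schedule of value at most $Z$. Every job of round $r$ completes at time $rp-2B$ or later. If such a job follows a job of a round $r'\ge r$ on its machine, this bound rises by $p-B$. The value of the schedule is then at least
$$
\sum_{r=1}^R mrp-2mRB+p-B\;>\;Z,
$$
which is impossible. So each machine runs one job of each round, in order. The completion time of a job is at least the total length of the jobs up to it on its machine, and these lower bounds sum to $Z$. Hence there is no idle time. The job of $(\theta,b)$ therefore starts at $(r-1)p-c$, and its release date gives $c\le\theta$.
\end{proof}

\subsection{Credit gadgets}

We next show that a ticket game can move a resource between its counters. Fix positive integers $U\le H$, and a set $S\subseteq\{1,\ldots,U\}$ with $1\in S$. Let $\sigma=\max S$. A \emph{credit program} acts on integers $y_0,\ldots,y_t$, called \emph{credits}, which are initially $0$. It is a sequence of operations of three kinds.
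\begin{itemize}
\item $\op{Adjust}(i,s)$, where $|s|\le U$, adds $s$ to $y_i$.
\item $\op{Pass}(i,i',s)$, where $|i-i'|=1$ and $s\in S$, either does nothing or moves $s$ units from $y_i$ to $y_{i'}$.
\item $\op{Gate}(\gamma_1,\ldots,\gamma_t)$, where $0\le\gamma_i\le U$, chooses a \emph{donor} $h\in\{0,\ldots,t\}$ such that $y_i\ge\gamma_i$ for all $i>h$, and moves one unit from $y_h$ to $y_t$. The choice $h=t$ is always available and changes nothing.
\end{itemize}
The program accepts if there are choices that keep all credits non-negative. The total credit does not depend on the choices, and we require that it never exceeds $H$.

\begin{lemma}
\label{lem:credit}
Given a credit program with $L$ operations, one can construct a ticket game that is winnable if and only if the program accepts. The game has $t+1$ counters and increments in $S\cup\{0\}$. The construction takes time polynomial in $t$, $L$, $H/\sigma$, and $\log H$.
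\end{lemma}

\begin{proof}
\emph{Spreading the counters.} Suppose the thresholds of a round equal the current counter values, as multisets. Their sums are then equal, so each counter must take a ticket whose threshold is its own value. The multiset of values after the round is therefore determined. Let $D$ be the least multiple of $\sigma$ greater than $2H+LU$. With $tD/\sigma$ such rounds, using increments $0$ and $\sigma$, we force the values $0,D,\ldots,tD$. Name the counters $c_0,\ldots,c_t$ in this order.

From now on the construction maintains a \emph{cap} $a_i$ for each counter, initially $iD$. The caps do not depend on the play. The credit of counter $i$ is
$$
y_i=a_i-c_i.
$$
Each operation will change one cap by at most $U$, so $a_i-a_{i-1}>2H$ at all times. We keep the invariant that all credits are non-negative between operations. They are then at most $H$, and during an operation they are at most $H+U\le 2H$. Hence at the start of every round,
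\begin{equation}
\label{eq:order}
c_i>a_{i-1}\qquad\text{for all } i\ge1.
\end{equation}

\emph{The control round.} Every operation ends with a round that has the tickets $(a_i,0)$ for $i=0,\ldots,t$, using the updated caps. By~\eqref{eq:order} and downward induction on $i$, counter $i$ must take $(a_i,0)$. So the round can be played exactly when all credits are non-negative, and it changes nothing. This maintains the invariant.

\emph{Adjust.} Add $s$ to $a_i$.

\emph{Pass.} Let $\{i,i'\}=\{u,u+1\}$. Use a round with the two tickets $(a_{u+1},0)$ and $(a_{u+1},s)$, and the tickets $(a_\ell,0)$ for $\ell\notin\{u,u+1\}$. Then add $s$ to $a_{i'}$. By~\eqref{eq:order}, counters $u$ and $u+1$ must take the first two tickets, and both orders are legal. If $i'$ takes the increment $s$, no credit changes. Otherwise $y_i$ drops by $s$ and $y_{i'}$ grows by $s$.

\emph{Gate.} Use a round with one \emph{long} ticket $(a_t,1)$ and the tickets
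$$
T_i=(a_i-\gamma_i,\,0),\qquad i=1,\ldots,t.
$$
Then add $1$ to $a_t$. Every counter may take the long ticket. Counter $\ell$ may take $T_i$ if $\ell<i$, because $c_\ell\le a_\ell<a_i-\gamma_i$. It may not take $T_i$ if $\ell>i$, by~\eqref{eq:order}. Counter $i$ may take $T_i$ exactly when $y_i\ge\gamma_i$.

Suppose counter $h$ takes the long ticket. By downward induction, each counter $i>h$ must take $T_i$, which requires $y_i\ge\gamma_i$. If these conditions hold, the round is completed by giving $T_{\ell+1}$ to each counter $\ell<h$. The only changes are that $c_h$ and $a_t$ grow by one. This moves one unit of credit from $y_h$ to $y_t$.
\end{proof}

\begin{example}
Take three counters with caps $10,20,30$. The operation $\op{Gate}(1,0)$ has the tickets $(19,0)$, $(30,0)$, and $(30,1)$. If the middle counter is at $19$, it can take the first ticket, so the lowest counter is free to take the long one. If the middle counter is at $20$, the lowest counter must take the first ticket and cannot be the donor.
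\end{example}

\subsection{Register gadget}

A gate tests only lower bounds, and its donor may be a counter in the middle. We deal with both issues by pairing up the counters.

A \emph{register program} has registers $z_1,\ldots,z_g$ with values in $\{0,\ldots,U\}$, initially $0$. It is a sequence of instructions of two kinds.
\begin{itemize}
\item $\op{Step}(j,s)$, where $|s|\in S$, either does nothing or adds $s$ to $z_j$.
\item $\op{Test}(\mathcal B)$, where $\mathcal B$ is a list of boxes $\prod_j[\alpha_j,\beta_j]\subseteq[0,U]^g$ with integer endpoints, requires $(z_1,\ldots,z_g)$ to lie in at least one of the boxes.
\end{itemize}
The program accepts if some sequence of choices keeps the registers in range, passes all tests, and ends with all registers at $0$.

\begin{lemma}
\label{lem:register}
Every register program has an equivalent credit program with $t=2g+1$ and $H=gU+1$. Its number of operations is linear in $g$ plus the number of instructions and boxes.
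\end{lemma}

\begin{proof}
We represent register $j$ by $y_{2j}=z_j$ and $y_{2j-1}=U-z_j$. The credit program has three phases.
\begin{enumerate}
\item Perform $\op{Adjust}(2j-1,U)$ for each $j$.
\item Translate the instructions in order. $\op{Step}(j,s)$ becomes $\op{Pass}(2j-1,2j,s)$ if $s>0$, and $\op{Pass}(2j,2j-1,-s)$ if $s<0$. $\op{Test}(\mathcal B)$ becomes $\op{Adjust}(0,1)$, then one gate per box, and then $\op{Adjust}(t,-1)$. The gate of the box $\prod_j[\alpha_j,\beta_j]$ has
$$
\gamma_{2j}=\alpha_j,\qquad\gamma_{2j-1}=U-\beta_j,\qquad\gamma_t=0.
$$
\item Perform $\op{Adjust}(2j-1,-U)$ for each $j$.
\end{enumerate}
The total credit never exceeds $gU+1$. Given an accepting run of the register program, make the same choices at the steps. At each test, choose donor $0$ for one box that contains the register vector, and donor $t$ for all other boxes. All credits stay non-negative.

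Conversely, consider an accepting run of the credit program. The sum $y_{2j-1}+y_{2j}$ equals $U$ after the first phase, and it cannot increase during the second. The third phase needs $y_{2j-1}\ge U$. So the sum equals $U$ throughout the second phase, and every donor is $0$ or $t$. It follows that $z_j:=y_{2j}$ stays in range, changes only as the steps allow, and ends at $0$.

Between instructions the total credit is $gU$, so $y_0=y_t=0$. The operation $\op{Adjust}(t,-1)$ that ends a test therefore requires one of the gates of that test to have donor $0$. For this gate we have $z_j\ge\alpha_j$ and $U-z_j\ge U-\beta_j$ for all $j$. Hence the test is passed.
\end{proof}

\subsection{Stack gadget}

It remains to store the cells of a cell program in registers. We put $q$ cells in each register.

\begin{lemma}
\label{lem:stack}
Let $e,q\ge1$. A cell program with $K\le eq$ cells and $N$ values has an equivalent register program with $g=e+2$, $U=N^q-1$, and $S=\{1,N,\ldots,N^{q-1}\}$. It can be constructed in time polynomial in $e$, $q$, $N$, and the number of instructions.
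\end{lemma}

\begin{proof}
We treat a register as a stack of digits in base $N$, with the most significant digit on top. At each point of the program, each register has a \emph{height} $\ell\le q$ that is known to the construction, and its value is less than $N^\ell$. We use four subroutines.
\begin{itemize}
\item $\op{Push}(X)$, at height $\ell<q$, is $N-1$ copies of $\op{Step}(X,N^\ell)$. It puts an arbitrary digit on top of $X$.
\item $\op{Pop}(X)$, at height $\ell+1$, is $N-1$ copies of $\op{Step}(X,-N^\ell)$, followed by the test $z_X\le N^\ell-1$. It removes the top digit and leaves the other digits unchanged.
\item $\op{Compare}(X,Y,\rho)$, for $X\ne Y$, requires the pair of top digits to be in $\rho$. At height $\ell+1$, the top digit is $x$ exactly when the value is in $[xN^\ell,(x+1)N^\ell-1]$. So this is a test with $|\rho|$ boxes, each of which leaves the other registers unrestricted.
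\item $\op{Move}(X,Y)$ is $\op{Push}(Y)$, $\op{Compare}(X,Y,=)$, $\op{Pop}(X)$.
\end{itemize}
The cells are digits of the first $e$ registers, which start at height $q$ with value $0$. Two further registers $A$ and $C$ start at height $0$. To \emph{expose} a cell, we move the digits above it to $A$. To \emph{restore} it, we move them back. Let $X_a$ be the register that holds cell $a$.

For $\op{Write}(a,\rho)$, expose $a$, perform $\op{Move}(X_a,C)$, $\op{Push}(X_a)$, $\op{Compare}(C,X_a,\rho)$, and $\op{Pop}(C)$, and restore.

For $\op{Check}(a,b,\rho)$, expose $a$, perform $\op{Push}(C)$ and $\op{Compare}(C,X_a,=)$, and restore. Then expose $b$, perform $\op{Compare}(C,X_b,\rho)$ and $\op{Pop}(C)$, and restore.

Each of these sequences has exactly the possible outcomes of the instruction it replaces, and it leaves $A$ and $C$ empty. At the end we pop all digits, which returns every register to $0$.
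\end{proof}

\subsection{Correctness}

\begin{lemma}
\label{lem:final}
Let $e,q\ge1$ and $m\ge 2e+6$. A cell program with at most $eq$ cells and $N$ values has an equivalent ticket game with $m$ counters and increments in $\{0,1,N,\ldots,N^{q-1}\}$. It also has an equivalent \dl instance with $m$ machines and $\pn\le q+1$. Both can be constructed in time polynomial in $m$, $q$, $N$, and the number of instructions.
\end{lemma}

\begin{proof}
Apply Lemmas~\ref{lem:stack}, \ref{lem:register}, and~\ref{lem:credit} in turn. The resulting game has $2(e+2)+2=2e+6$ counters. The construction takes polynomial time because $H/\sigma\le(e+2)N$.

To add a counter, add the ticket $(0,0)$ to every round. A winning play of the old game clearly extends to the new one. Conversely, consider a winning play of the new game. The counter that takes the new ticket in the last round is $0$ throughout. In any round, it can swap tickets with the counter that took the new ticket, since both counters are $0$ and both increments are $0$. After these swaps, the other counters win the old game.

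Finally, apply Lemma~\ref{lem:game}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write an instance of \textsc{3-Coloring} on $\nu$ vertices as a cell program with $N=3$. Apply Lemma~\ref{lem:final} with $e=\nu$, $q=1$, and $m=2\nu+6$. This gives a ticket game of polynomial size with increments $0$ and $1$. By Lemma~\ref{lem:game}, we obtain equivalent instances of \dl and of \tf{P}{r_j}{\sum C_j}. In each of them the processing times are two consecutive integers, and all numbers are polynomially bounded. \dl is clearly in NP, and it is a special case of the three due date problems.

For \tf{P}{r_j}{C_{\max}}, let $d_{\max}$ be the largest due date of the \dl instance, and give job $x$ the release date $d_{\max}-d(x)$. Reversing time maps schedules without tardy jobs to schedules of makespan at most $d_{\max}$, and conversely.
\end{proof}

\section{Parameters \boldmath{$m$} and \boldmath{$\pn$}}
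\label{sec:param}

\subsection{XNLP-completeness}

\begin{proof}[Proof of Theorem~\ref{thm:param}(a) and (b)]
Membership follows from Lemma~\ref{lem:dp}. For hardness, view a machine from Theorem~\ref{thm:nnccm} as a cell program with $K$ cells, and apply Lemma~\ref{lem:final}. The choice $e=K$, $q=1$ gives $2K+6$ machines and two processing times. The choice $e=1$, $q=K$ gives any desired number $m\ge8$ of machines, and at most $K+1$ processing times.
\end{proof}

\subsection{Two machines}

Two machines leave no room for a gate, so we work with the difference of their loads. In the \emph{signing problem} we are given positive integer \emph{terms} $a_1,\ldots,a_n$. Some indices $t$, including $n$, have a \emph{bound} $s_t\ge0$. We ask for signs $\varepsilon_j\in\{-1,1\}$ such that $|\sum_{j\le t}\varepsilon_ja_j|\le s_t$ for every such index $t$.

\begin{lemma}
\label{lem:sign}
The signing problem reduces in polynomial time to \dl on two machines, with the terms as processing times.
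\end{lemma}

\begin{proof}
Read the sign of a term as the machine of its job. The bound at $t$ says that the first $t$ jobs put a load of at most $D_t=\lfloor(a_1+\cdots+a_t+s_t)/2\rfloor$ on each machine. Give job $j$ the due date $\min_{t\ge j}D_t$, where $t$ ranges over the indices that have a bound. The index order is then an EDD order. When each machine follows this order, all jobs are early exactly when all bounds hold.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:param}(c)]
We reduce from \textsc{Multicolored Clique}. The input is a $K$-partite graph with edge set $E$, and the question is whether it has a clique of size $K$. This is W[1]-hard in $K$~\cite{FHRV}. Assume $K\ge2$. After adding isolated vertices, we label each part by $\Lambda=\{-\nu,-\nu+2,\ldots,\nu\}$ for some $\nu\ge1$. Note that $\Lambda$ is the set of all sums of $\nu$ signs.

Number the pairs $i<j$ of parts by $\pi=1,\ldots,\kappa$, where $\kappa=\binom K2$. Let $N=4\nu+8|E|+1$ and $M=N^{2\kappa+1}$. We write the running signed sum in base $N$, with digits of absolute value at most $(N-1)/2$. The digits below position $\ell$ then contribute at most $(N^\ell-1)/2$ in absolute value. Position $0$ is called the \emph{score}. For the pair $i<j$ with number $\pi$, position $2\pi$ belongs to part $i$, and position $2\pi-1$ belongs to part $j$. The score will stay within $\pm4|E|$, and the digits at positions $1,\ldots,2\kappa$ within $\pm2\nu$, so no carries occur.

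\emph{Vertex selection.} For each part $i$, list $\nu$ copies of the term $\sum_\ell N^\ell$, where $\ell$ ranges over the positions that belong to $i$. Their signs select a vertex $x_i\in\Lambda$ and write it into all of these positions.

We then treat the pairs $\pi=\kappa,\ldots,1$ in turn. When we reach the pair $i<j$ with number $\pi$, all digits above position $2\pi$ will be zero. Let $\lambda=(N^{2\pi-1}-1)/2$.

\emph{Edge gadgets.} For each edge $(u,v)$ between parts $i$ and $j$, let $V=uN^{2\pi}+vN^{2\pi-1}$. For each $\eta\in\{1,-1\}$, append the four terms
$$
M+\eta,\quad M+\eta,\quad M,\quad M.
$$
The second term has the bound $2M+\eta V+\lambda$, and the fourth has the bound $(M-1)/2$.

Let $\Sigma$ be the running sum before these terms, and let their first two signs add up to $2\tau$. The bound at the fourth term holds exactly when the last two signs add up to $-2\tau$. So the only net effect of the gadget is to add $2\tau\eta$ to the score. The choice $\tau=0$ always satisfies the bound at the second term, since $|\Sigma|$ and $|V|$ are less than $M/2$. The score increases only for $\tau=\eta$. In that case the running sum after the second term has absolute value $2M+\eta(\Sigma+2)$, and the bound reads
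$$
\eta(\Sigma+2-V)\le\lambda.
$$
Now $\Sigma+2-V$ differs by at most $\lambda$ from $\big((x_i-u)N+(x_j-v)\big)(2\lambda+1)$. Hence for $\eta=1$ the bound holds exactly when $(x_i,x_j)\le(u,v)$ lexicographically. For $\eta=-1$ it holds exactly when $(x_i,x_j)\ge(u,v)$. The largest possible gain in score from this edge is therefore $4$ if $(x_i,x_j)=(u,v)$, and $2$ otherwise.

\emph{Clearing.} After the edges of the pair, append $\nu$ copies of $N^{2\pi}$ and $\nu$ copies of $N^{2\pi-1}$, with the bound $\lambda$ at the last one. This bound holds exactly when both digits of the pair become zero. That is possible because $-x_i,-x_j\in\Lambda$.

\emph{Correctness.} The last term of the sequence is $2(|E|+\kappa)$, with bound $0$. Negating all signs preserves all bounds, so we may assume that its sign is negative. A signing therefore exists if and only if the score can equal $2(|E|+\kappa)$ after the last pair. For a given selection, the largest achievable score is $2|E|$ plus twice the number of edges among $x_1,\ldots,x_K$. So a signing exists if and only if there is a clique of size $K$.

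There are at most $K+2\kappa+4$ different terms, and Lemma~\ref{lem:sign} completes the case $m=2$. For larger $m$, add $m-2$ jobs whose processing time and due date both equal the largest due date. Each of them occupies a machine by itself.
\end{proof}

\section{ETH Lower Bounds}
\label{sec:eth}

Lemma~\ref{lem:final} provides $\Omega(m\cdot\pn)$ cells, and it can check any two of them against each other at no cost in the parameters. This is why no logarithmic factor is lost.

\begin{proof}[Proof of Theorem~\ref{thm:eth}]
Fix $m\ge8$ and $k\ge2$. Let $e=\lfloor(m-6)/2\rfloor\ge m/9$, $q=k-1\ge k/2$, and $K=eq\ge mk/18$. Given a graph on $\nu$ vertices, add isolated vertices and split the vertex set into $K$ groups of size $\lceil\nu/K\rceil$. Use one cell per group. Its $N=3^{\lceil\nu/K\rceil}$ values are the assignments of three colors to the group. The cell program first writes an arbitrary value into each cell. Then, for all $a\le b$, it checks that groups $a$ and $b$ together contain no monochromatic edge. It accepts exactly when the graph is 3-colorable.

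By Lemma~\ref{lem:final}, we obtain an equivalent \dl instance with $m$ machines and $\pn\le k$ in $O(N^c)$ time. Here $c$ is an absolute constant, and only the hidden factor depends on $m$ and $k$. If $\delta mk\ge1$, an $O(|I|^{\delta mk})$ time algorithm would therefore solve \textsc{3-Coloring} in time
$$
O(N^{c\delta mk})=O(3^{18c\delta\nu}).
$$
For a sufficiently small $\delta$, independent of $m$ and $k$, this contradicts ETH.
\end{proof}

\section{Tractable Cases}
\label{sec:fpt}

\subsection{Few due dates}

We use the following special case of a theorem of Jansen, Ohnesorge, and Schumacher, which builds on~\cite{KK}.

\begin{theorem}[{\cite[Theorem~1]{JOS}}]
\label{thm:cone}
Given a rational polytope $\mathcal P$ and a rational polyhedron $\mathcal Q$ in $\mathbb R^{k+k'}$, and an integer $m$, one can decide in $2^{2^{O(k)}}\cdot|I|^{O(1)}$ time whether $\mathcal Q$ contains a sum of $m$ points of $\mathcal P\cap(\mathbb Z^k\times\mathbb R^{k'})$, with repetitions allowed.
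\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:fpt}(a)]
Group the jobs into $k\le\pn\dn$ classes by processing time and due date. Class $i$ has $n_i$ jobs, with length $p_i$ and due date $d_i$. Let $f_i(y)$ be the total weight of its $y$ heaviest jobs, interpolated linearly on $[0,n_i]$. This function is concave. Let $W$ be the total weight of all jobs. For a target weight $W^*$, define
\begin{align*}
\mathcal P&=\Big\{(x,u):\ 0\le x_i\le n_i\text{ and }0\le u_i\le W\text{ for all }i,\ \ \sum_{i:\,d_i\le t}p_ix_i\le t\text{ for all due dates }t\Big\},\\
\mathcal Q&=\Big\{(y,v):\ 0\le y_i\le n_i\text{ and }v_i\le f_i(y_i)\text{ for all }i,\ \ \sum_iv_i\ge W^*\Big\}.
\end{align*}
By concavity, $v_i\le f_i(y_i)$ is a system of $n_i$ linear inequalities. By Jackson's rule, the integer vectors $x$ that occur in $\mathcal P$ describe exactly the job sets that can be early on one machine. Within a class, we may assume that the early jobs are the heaviest ones. Hence $\mathcal Q$ contains a sum of $m$ points of $\mathcal P\cap(\mathbb Z^k\times\mathbb R^k)$ if and only if jobs of total weight at least $W^*$ can be early. Apply Theorem~\ref{thm:cone} with binary search on $W^*$.
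\end{proof}

\subsection{Preemption}

In a preemptive schedule a job may be interrupted and resumed on any machine, but it may not run on two machines at once. Write $a^+=\max\{a,0\}$, and let
$$
\omega_t(x)=\big(p(x)-(d(x)-t)^+\big)^+.
$$
This is the amount of job $x$ that must be done by time $t$ if $x$ is to be early. The next lemma is a standard consequence of Horn's flow formulation~\cite{Horn}.

\begin{lemma}
\label{lem:horn}
All jobs of a set $J$ can be early in a preemptive schedule if and only if $\sum_{x\in J}\omega_t(x)\le mt$ holds for $t=0$ and for every due date $t$.
\end{lemma}

\begin{proof}
Necessity is clear. For sufficiency, consider the function $\sum_x\omega_t(x)-mt$ of $t$. It is convex between consecutive tested values, and decreasing after the last one. So the inequality holds for all $t\ge0$.

Consider the flow problem in which job $x$ supplies $p(x)$ units, and can send one unit to each of the first $d(x)$ unit time slots. Each slot absorbs at most $m$ units. By the max-flow min-cut theorem, all supply can be routed if every set $X$ of slots satisfies
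$$
\sum_{x\in J}\big(p(x)-|\{1,\ldots,d(x)\}\setminus X|\big)^+\le m|X|.
$$
Among the sets of size $t$, the left side is largest for $X=\{1,\ldots,t\}$, where it equals $\sum_x\omega_t(x)$. So the flow exists, and an integral flow is a schedule.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fpt}(b)]
As in the single-machine algorithm of~\cite{HKPS}, we use a mixed integer program with one integer variable per job class. Group the jobs into $k\le\pn\wn$ classes by processing time and weight. Class $i$ has $n_i$ jobs of weight $w_i$. We may assume that the early jobs of a class are those with the latest due dates.

Let $\varphi_{i,t}(y)$ be the sum of $\omega_t(x)$ over the $y$ jobs of class $i$ with the latest due dates, interpolated linearly on $[0,n_i]$. Within a class, an earlier due date can only increase $\omega_t$. Hence $\varphi_{i,t}$ is convex. By Lemma~\ref{lem:horn}, the largest weight of early jobs is the maximum of $\sum_iw_iy_i$ over integers $0\le y_i\le n_i$ and reals $v_{i,t}$, subject to
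$$
v_{i,t}\ge\varphi_{i,t}(y_i)\ \text{ for all }i,\qquad\text{and}\qquad\sum_iv_{i,t}\le mt,
$$
for $t=0$ and every due date $t$. By convexity, these are polynomially many linear inequalities. Lenstra's algorithm~\cite{Lenstra} solves mixed integer linear programs with $k$ integer variables in $f(k)\cdot|I|^{O(1)}$ time.
\end{proof}

\section{Conclusions}

On identical machines, few processing times make due dates tractable if the due dates are few as well, or if preemption is allowed and the weights are few. Otherwise two processing times already give NP-hardness. Our lower bounds use at least two machines, so they do not strengthen the single-machine bounds of~\cite{HH}. Our proofs also leave the following questions unanswered.

\begin{itemize}
\item Is \dl XNLP-complete in $\pn$ for $2\le m\le7$? In this range we prove only W[1]-hardness.
\item Theorem~\ref{thm:main} uses the lengths $p$ and $p+1$ with $p$ unbounded. Exactly which families of pairs of lengths make \dl NP-hard?
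\item Theorem~\ref{thm:eth} determines the exponent up to a constant factor. What is this factor under the Strong Exponential Time Hypothesis?
\end{itemize}

\end{document}
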